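\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}

\title[Cyclic covers in arbitrary dimension]{Torsion orders and stable irrationality \\ of cyclic covers in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a cyclic cover of $\mbP^n$, $n \ge 3$, with very general branch divisor of degree $d \ge 4$ has no decomposition of the diagonal, with the possible exception of quartic double spaces.
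This includes cyclic quartics in every such dimension.
We also bound torsion orders from below, independently of the dimension and of the base variety, and we exclude conic bundle structures for $d \ge 6$ and $n \ge 13$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rationality problem for a cyclic cover $X \to \mbP^n$ of degree $m \ge 2$ whose branch divisor is very general of degree $d$, where $m \mid d$.
Koll\'ar \cite{Kol1} obtained irrationality results for such covers by reduction to positive characteristic.
Voisin \cite{Voisin} introduced the specialization method and proved stable irrationality for quartic double solids, and Hassett, Pirutka and Tschinkel \cite{HPT} treated quartic double fourfolds.
Following Totaro \cite{Totaro} and Colliot-Th\'el\`ene and Pirutka \cite{CTP2}, Okada \cite{Okada} proved that $X$ is not stably rational when $n \ge 3$ and $d \ge n+1$.
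He also excluded conic bundle structures when $d \ge n+2$ and $m$ is not a power of $2$.
Schreieder \cite{Sch1,Sch2} obtained stable irrationality under a bound on $d$ which is logarithmic in $n$, and Moe \cite{Moe} refined it for double covers.

For very general hypersurfaces, the dependence on the dimension was recently removed by Hotchkiss \cite{Hot} in degree at least $5$ and by B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ} in degree $4$.
These theorems do not apply to cyclic covers, which are special hypersurfaces even when $m = d$.
Our first result removes the dependence on the dimension from both parts of Okada's theorem.

\begin{Thm} \label{mainthm}
Let $X$ be a cyclic cover of $\mbP^n_{\mbC}$ of degree $m$ with very general branch divisor of degree $d$.
Suppose that $n \ge 3$, $d \ge 4$ and $(m,d) \ne (2,4)$.
Then $X$ is not universally $\CH_0$-trivial, and hence not stably rational.
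If moreover $d \ge 7$ and $n \ge 7$, or $d = 6$ and $n \ge 13$, then $X$ is not birational to a conic bundle.
\end{Thm}

For $m \ge 4$ the first assertion covers every possible branch degree.
For $m = d$ it implies, by specialization, the theorems of \cite{Hot,BBPZ} over $\mbC$ in dimension at least $3$.
One expects stable irrationality whenever $n \ge 3$ and $d \ge 3$.
We do not prove this: the pairs $(m,d) = (2,4)$ and $(3,3)$ are not covered.

The proof is local on the base and measures the failure of universal $\CH_0$-triviality by the torsion order $\Tor (X)$, see Definition \ref{def:tor}.
It shows that the exception $(2,4)$ is needed for no base other than $\mbP^n$.

\begin{Thm} \label{mainthmgen}
Let $Z$ be any smooth complex projective variety of dimension $n \ge 4$ and $H$ a very ample divisor on $Z$.
Let $d \ge 4$, and let $X \to Z$ be the cyclic cover of degree $m$ defined by $\mathcal{O} ((d/m) H)$ and a very general member of $|dH|$.
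\begin{enumerate}
\item $\Tor (X)$ is divisible by $2$, except possibly when $(m,d) = (2,4)$ and $H$ is a hyperplane in $Z = \mbP^n$.
\item Let $2 \le e \le d/2$ be an integer, which is odd if $m = 2$. If $e = d/2$, assume that $n \ne 4,6,7$. Then $e$ divides $\Tor (X)$.
\end{enumerate}
\end{Thm}

\begin{Cor} \label{maincor}
If $m \ge 3$ and $n \ge 8$, then every dominant rational map $\mbP^n \dashrightarrow X$ has degree divisible by $\operatorname{lcm} (1,2,\dots,\lfloor d/2 \rfloor)$.
\end{Cor}

The assertion on conic bundles is a consequence of the next result.
For hypersurfaces, related bounds which are linear in the dimension are given in \cite{Kol1,Fia}.

\begin{Thm} \label{mainthm2}
Let $X$ be as in Theorem \ref{mainthm} and let $p$ be an odd prime.
Suppose that $2p < d$ and $n \ge 7$, or that $2p = d$ and $n \ge 13$.
Then $p$ divides the degree of every dominant rational map $B \times \mbP^1 \dashrightarrow X$ with $\dim B = n-1$.
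\end{Thm}

The argument builds on earlier work in several ways.
The obstruction is a variant of Schreieder's \cite{Sch1,Sch2}, applied to affine varieties as in \cite{LS,LZ}.
The idea of rescaling the normal directions of a toric variety with different weights, so that products of quadrics produce a diagonal form, is that of \cite{BBPZ}, where Segre varieties are used.
We use toric varieties whose codimension is only linear in their dimension, which lets us reach small $n$.
The other new ingredient is a symbol with one entry depending on the covering variable, modelled on the Brauer classes of Ch\^atelet surfaces (compare \cite{CTO}).
It allows $e$ to be prime to $m$, and it is essential for $m = d = 4$.
Theorem \ref{mainthm2} follows Koll\'ar's strategy \cite{Kol1}, but the characteristic need not divide $m$ and no resolution is required.

\section{Preliminaries} \label{sec:prelim}

We will degenerate $X$ to an affine variety carrying a nonzero symbol which vanishes near infinity.
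This section explains why that bounds the torsion order.
Varieties are integral and need not be proper.

\begin{Def} \label{def:tor}
Let $U$ be a variety over an algebraically closed field $k$, and let $\delta_U \in \CH_0 (U_{k(U)})$ be the class of its generic point.
The {\it torsion order} $\Tor (U)$ is the order of $\delta_U$ modulo the image of $\CH_0 (U)$.
By convention, every positive integer divides $\infty$.
\end{Def}

A smooth projective variety $X$ is universally $\CH_0$-trivial if and only if $\Tor (X) = 1$.
This holds if $X$ is stably rational, and $\Tor (X)$ divides the degree of any dominant rational map $\mbP^{\dim X} \dashrightarrow X$; see \cite{CTP1,CL,Sch2}.

\begin{Def}
A {\it degeneration} of a variety over an algebraically closed field is a variety obtained from it by finitely many of the following operations.
\begin{enumerate}
\item Extend the algebraically closed ground field, or pass to a dense open subset.
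\item Pass from the geometric generic fiber to the special fiber of a flat separated scheme of finite type, with geometrically integral fibers, over a complete discrete valuation ring with algebraically closed residue field.
\end{enumerate}
\end{Def}

We take ``very general'' to mean that the coefficients of the branch equation are algebraically independent over a countable field of definition $k_0$ of $(Z,H)$.
Then every integral cover $y^m = \Phi$ of the same type, over any algebraically closed extension of $k_0$, is a degeneration of $X$.
Indeed, the geometric generic fiber of $y^m = \Phi + \tau \Phi'$, where $\Phi'$ has indeterminate coefficients, is a base change of $X$.

\begin{Lem}[{cf.\ \cite[Section 3]{LS}}] \label{lem:sp}
If $U$ is a degeneration of $Y$, then $\Tor (U)$ divides $\Tor (Y)$.
\end{Lem}

\begin{proof}
This is clear for operation (1).
Let $\mathcal{U}$ be a family over $R$ as in (2).
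A relation $N \delta_Y = z$ is defined over the fraction field after a finite extension of $R$.
The local ring $A$ of $\mathcal{U}$ at the generic point of the special fiber $U$ is a discrete valuation ring.
The specialization map of $\mathcal{U} \times_R A$ \cite[20.3]{Ful}, which does not require properness, sends $\delta_Y$ to $\delta_U$ and sends $z$ into the image of $\CH_0 (U)$.
\end{proof}

Fix integers $e, \nu \ge 2$.
For a field $M \supset \mbC$ we identify $\mu_e$ with $\mbZ/e$ and write $(h_1,\dots,h_s) \in H^s (M,\mbZ/e)$ for the symbol of $h_1,\dots,h_s \in M^{\times}$.
For a field $\kappa \supset \mbC$ we set
\[
\K = \bigcup_j \mbC (\!(c^{1/j})\!) \ \subset \ L_{\kappa} = \bigcup_j \kappa (\!(t_1)\!) \cdots (\!(t_{\nu})\!) (\!(c^{1/j})\!).
\]
The field $\K$ is algebraically closed.
The field $L_{\kappa}$ has a natural henselian valuation with residue field $\kappa$, whose maximal ideal contains $c \cdot \kappa (t_1,\dots,t_{\nu})$.
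Taking successive residues shows that, over $L_{\kappa}$, the symbol $(t_1,\dots,t_{\nu})$ has order $e$, and that $(t_1,\dots,t_{\nu},h)$ has the same order as $h \in \kappa^{\times}/\kappa^{\times e}$.

\begin{Prop} \label{prop:crit}
Let $U$ be an affine variety over $\K$ and let $h_1,\dots,h_s$ be units on $U$, where $s \ge 1$.
For a point $P$ of $U$ with values in a field, put $\alpha (P) = (h_1 (P),\dots,h_s (P))$.
Assume the following for some $L = L_{\kappa}$.
\begin{enumerate}
\item[(a)] If $L'/L$ is finite and $P \in U (L' (\!(\pi)\!))$ satisfies $\alpha (P) \ne 0$, then $P \in U (L' [\![\pi]\!])$.
\item[(b)] There is a smooth point $P_0 \in U (L)$ such that $\alpha (P_0)$ has order $e$.
\end{enumerate}
Then $e$ divides $\Tor (U)$.
\end{Prop}

\begin{proof}
We claim that $P \mapsto \cores_{L(P)/L} \alpha (P)$ induces a homomorphism $\CH_0 (U_L) \to H^s (L,\mbZ/e)$.
Let $C$ be the normalization of a closed integral curve in $U_L$, let $\overline{C}$ be its smooth projective model, and let $g \in L (C)^{\times}$.
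The reciprocity law \cite[Proposition 2.2]{Rost} says that
\[
\sum_{P \in \overline{C}} \cores_{L(P)/L} \partial_P \bigl( (g) \cup \alpha \bigr) = 0.
\]
For $P \in C$ the residue is $v_P (g) \alpha (P)$.
For $P \notin C$ it is zero, because $\alpha$ vanishes over the completion of $L (C)$ at $P$ by (a).
This proves the claim.

Suppose that $N \delta_U = z$ with $z \in \CH_0 (U)$.
This relation spreads out to $U \times W$ for a smooth dense open subset $W \subset U$, and hence $N [P] = z_L$ in $\CH_0 (U_L)$ for all $P \in W (L)$.
Since $L$ is henselian, the implicit function theorem gives points $P \in W (L)$ arbitrarily close to $P_0$.
If $P$ is close enough, then each $h_i (P)/h_i (P_0)$ is an $e$-th power, so $\alpha (P) = \alpha (P_0)$.
Our homomorphism kills $z_L$ because $\K$ is algebraically closed.
Therefore $N \alpha (P_0) = 0$.
\end{proof}

For $I \subset \{1,\dots,\nu\}$ we write $x^I = \prod_{i \in I} x_i$.
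Condition (a) will mostly be checked by means of the following result.

\begin{Thm}[{\cite[Corollary 4.2]{Sch2}}] \label{thm:FP}
Let $M \supset \mbC$ be a field and $x_1,\dots,x_{\nu} \in M^{\times}$.
If $\sum_I x^I z_I^e = 0$ has a nontrivial solution in $M$, then $(x_1,\dots,x_{\nu}) = 0$ in $H^{\nu} (M,\mbZ/e)$.
\end{Thm}

We set
\[
u_i = x_1 \cdots x_i, \qquad G = 1 + x_1 + \cdots + x_{\nu} + u_{\nu}, \qquad \theta = u_{\nu} (G/u_{\nu})^e.
\]

\begin{Lem} \label{lem:norm}
Let $v$ be the $\pi$-adic valuation of $M = L' (\!(\pi)\!)$, and suppose that $(x_1,\dots,x_{\nu}) \ne 0$ over $M$.
\begin{enumerate}
\item $v (\sum_I x^I z_I^e) = \min_I v (x^I z_I^e)$ for all $z_I \in M$.
\item $v (\theta) \le 0$, and equality implies that $v (x_i) = 0$ for all $i$.
\end{enumerate}
\end{Lem}

\begin{proof}
If the sum has larger valuation than its term $x^J z_J^e$, then Hensel's lemma allows us to multiply $z_J$ by a unit so that the sum vanishes.
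This contradicts Theorem \ref{thm:FP}, and (1) follows.
By (1), $v (G) = \min \{0, v (x_1),\dots,v (x_{\nu}), v (u_{\nu})\}$.
Hence
\[
v (\theta) = (e-1) \bigl( v (G) - v (u_{\nu}) \bigr) + v (G) \le 0.
\]
If equality holds, then the $v (x_i)$ are nonnegative and their sum is zero.
\end{proof}

\section{Degenerations of cyclic covers} \label{sec:degen}

\subsection{Rescaling normal directions}

Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$.
Let $V \subset \mbA^N_R$ be a closed subscheme which is smooth over $R$ with geometrically integral generic fiber.
Consider polynomials $q_1,\dots,q_r$ which cut out a smooth integral subscheme $S \subset V_k$ of codimension $r$, and polynomials $a_1,\dots,a_r$, which we call {\it multipliers}.
We say that this system has {\it degree at most $d$} if, for every $j$, there is a polynomial $\Phi_j$ of degree at most $d$ such that
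\[
\Phi_j \equiv a_j q_j^e \pmod{q_1,\dots,q_{j-1}} \quad \text{on } V.
\]

\begin{Prop} \label{prop:degen}
Take a system of degree at most $d$ and a polynomial $\Phi_0$ of degree at most $d$.
Assume that $\Phi_0 + \sum a_j z_j^e$ is not a proper power in $k (S) (z_1,\dots,z_r)$.
Then
\[
\Bigl( y^m = \Phi_0 + \sum_j a_j z_j^e \Bigr) \subset S \times \mbA^{r+1}
\]
is a degeneration of an integral cover $y^m = \Phi$ of $V_{\overline{K}}$ with $\deg \Phi \le d$.
\end{Prop}

\begin{proof}
Choose $\tau \ne 0$ in the maximal ideal of $R$ and put
\[
\tau_j = \tau^{(e+1)^{r-j}}, \qquad \Phi = \Phi_0 + \sum_j \tau_j^{-e} \Phi_j.
\]
The equations $q_j = \tau_j z_j$ define a subscheme of $V \times \mbA^r$ with generic fiber $V_K$ and special fiber $S \times \mbA^r$.
It is smooth over $R$ by the Jacobian criterion.
Since $\tau \tau_j^e$ divides $\tau_i$ for $i < j$, on this subscheme we have
\begin{equation} \label{eq:model}
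\Phi = \Phi_0 + \sum_j a_j z_j^e + \tau \sum_j b_j z_j
\end{equation}
with regular functions $b_j$ on $V$.
Thus $y^m = \Phi$ is a flat family with the required special fiber.
Since the reduction of $\Phi$ is not a proper power, neither is $\Phi$ over any finite extension of $K$.
So both fibers are geometrically integral.
\end{proof}

\subsection{Systems of quadrics} \label{sec:systems}

We now regard $x_1,\dots,x_{\nu+1}$, $u_2,\dots,u_{\nu}$ and $w_1,\dots,w_{\nu-1}$ as independent variables.
Put $u_0 = u_{\nu+1} = 1$, $u_1 = w_0 = x_1$ and
\[
g_i = u_{i+1} - u_i x_{i+1} \quad (1 \le i \le \nu), \qquad
g'_i = w_i - u_i u_{i+1} \quad (1 \le i \le \nu-1).
\]
We use four systems.
In each of them $V$ is the affine space on the variables which occur in the equations.
\[
\begin{array}{c|l|c|c|c}
 & \text{equations, in order} & \dim V_k & S & \text{degree at most} \\ \hline
\mathrm{A} & g_1, g_2, \dots, g_{\nu} & 2 \nu & \mbG_m^{\nu} & 2e+1 \\
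\mathrm{B} & g_1, g'_1, g_2, \dots, g'_{\nu-1}, g_{\nu} & 3 \nu - 1 & \mbG_m^{\nu} & 2e \\
\mathrm{C} & g_1, g'_1, g_2, \dots, g'_{\nu-2}, g_{\nu-1} & 3 \nu - 3 & \mbA^{\nu} & 2e \\
\mathrm{D} & g_1, g_2, \dots, g_{\nu-1} & 2 \nu - 1 & \mbA^{\nu} & 2e+1
\end{array}
\]
For $\nu = 2$, system C consists of $g_1$ alone.
In A, B and C the multiplier of $g_i$ is $u_{i-1}$ and that of $g'_i$ is $u_{i-1} x_{i+1}$.
In D the multiplier of $g_i$ is $x_i$.

The equations can be solved successively.
Hence $x_1,\dots,x_{\nu}$ are coordinates on $S$, where $u_i = x_1 \cdots x_i$ as in Section \ref{sec:prelim}, and $x_{\nu+1} = u_{\nu}^{-1}$ for A and B.
The degree bounds for A and D are evident.
Those for B and C follow from the congruences
\begin{equation} \label{eq:cong}
\begin{split}
u_{i-1} g_i &\equiv u_{i-1} u_{i+1} - w_{i-1} x_{i+1}, \\
u_{i-1} g'_i &\equiv u_{i-1} w_i - w_{i-1} u_{i+1}, \\
x_{i+1} g'_i &\equiv x_{i+1} w_i - u_{i+1}^2,
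\end{split}
\end{equation}
which hold modulo the preceding equations.
They turn each $a_j q_j^e$ into a product of $e$ quadrics.

To {\it enlarge} a system by a monomial $a$ of degree at most $2$ means to add a new variable, and to append that variable to the equations with multiplier $a$.
This raises $\dim V_k$ by one and preserves $S$ and the degree bound.
In all systems of Section \ref{sec:tor}, the multipliers restrict on $S$ to pairwise distinct monomials $x^I$, none of which is $u_{\nu}$.

\subsection{Changing the base}

\begin{Lem} \label{lem:base}
Let $X \to Z$ be as in Theorem \ref{mainthmgen}, and let $k \supset \mbC$ be algebraically closed.
Every integral cover $y^m = \Phi$ of $\mbA^n_k$ with $\deg \Phi \le d$ is a degeneration of $X$.
Unless $H$ is a hyperplane in $Z = \mbP^n$, the same holds for covers of the quadric $(u_2 = x_1 x_2) \subset \mbA^{n+1}_k$.
\end{Lem}

\begin{proof}
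Embed $Z$ by $|H|$ and work in an affine chart around a general point $o$.
Choose affine linear functions $\ell_1,\dots,\ell_n$ which are local coordinates of $Z$ at $o$, and an affine neighborhood $Z^{\circ}$ on which $o$ is their only common zero.
The equations
\[
\ell_1 = \tau x_1, \quad \ell_2 = \tau x_2, \quad \ell_i = \tau^2 x_i \quad (i \ge 3)
\]
define in $Z^{\circ} \times \mbA^n$ a smooth scheme over $k [\![\tau]\!]$ with generic fiber $Z^{\circ}$ and special fiber $\mbA^n$.
On the generic fiber $\Phi (x_1,\dots,x_n)$ comes from a section of $dH$.
This proves the first assertion, integrality being checked as in Proposition \ref{prop:degen}.

If $Z$ is not linear, its Gauss map is finite \cite[Chapter I]{Zak}, and therefore immersive at $o$.
So the Hessians of the affine linear functions vanishing doubly on $Z$ at $o$ have no common kernel, and one of them has rank at least $2$.
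After a linear change of the $\ell_i$, this function is
$\ell_0 = \ell_1 \ell_2 + q (\ell_3,\dots,\ell_n) + \cdots$, with $q$ quadratic and the remaining terms of order at least $3$.
Then $u_2 = \ell_0/\tau^2$ is regular on the family and reduces to $x_1 x_2$.
We conclude as before.
\end{proof}

\section{Torsion orders of the special fibers} \label{sec:tor}

In this section we prove the affine version of Theorem \ref{mainthmgen}.

\begin{Prop} \label{prop:tor}
Let $n \ge 4$.
In each of the following cases there is an integral cover $y^m = \Phi$ of $\mbA^n$, over an algebraically closed extension of $\mbC$ and with $\deg \Phi \le d$, whose torsion order is divisible by $e$.
\begin{enumerate}
\item $m \ge 3$ or $e$ is odd, and either $2e < d$, or $2e = d$ and $n \ne 4,6,7$.
\item $e = 2$, $m = d = 4$ and $n \in \{4,6,7\}$.
\item $e = m = 2$ and $d \ge 6$.
\end{enumerate}
For $e = m = 2$ and $d = 4$ there is such a cover of the quadric $(u_2 = x_1 x_2) \subset \mbA^{n+1}$.
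\end{Prop}

We apply Proposition \ref{prop:degen} with $R = \K [\![\tau]\!]$.
Its hypothesis holds below because $\Phi_0 + \sum a_j z_j^e$ has simple roots as a polynomial in $z_1$.
By Lemma \ref{lem:sp}, it is then enough to verify (a) and (b) of Proposition \ref{prop:crit} for an affine open subset $U$ of the special fiber.

\subsection{Case: $m \ge 3$ or $e$ is odd}

If $2e < d$, we use system A, enlarged by $x_2$ when $n$ is odd.
This gives all $n \ge 4$.
If $2e = d$, we use system B.
For $\nu = 2$ it gives $n = 5$.
For $\nu \ge 3$ it may be enlarged by $x_3$, or by $x_3$ and $x_2 x_3$, and this gives all $n \ge 8$.
On $S$ we have $\theta = x_{\nu+1}^{e-1} G^e$, which is a polynomial of degree $2e-1$ on $V$.
We may therefore take the special fiber
\[
y^m - 1 = c \theta + \sum_j a_j z_j^e, \qquad a_1 = 1.
\]
Let $\zeta \ne 1$ be an $m$-th root of unity, let $U$ be the open subset $y \ne 1, \zeta$, and put
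\[
h = \frac{y-1}{y-\zeta}, \qquad \alpha = (x_1,\dots,x_{\nu},h).
\]

Suppose that $\alpha$ is nonzero at a point over $L' (\!(\pi)\!)$, and let $v$ be the $\pi$-adic valuation.
Then $v (y) \ge 0$, since otherwise $h$ would be an $e$-th power.
As $c$ is a unit and an $e$-th power, Lemma \ref{lem:norm} gives
\[
0 \le v (y^m - 1) = \min \{ v (\theta), v (a_1 z_1^e), \dots, v (a_r z_r^e) \} \le v (\theta) \le 0.
\]
It follows that the $x_i$ and $y^m-1$ are units and that the $z_j$ are integral.
This is (a).

For (b), let $\kappa = \mbC (y) (\sqrt[e]{y^m-1})$.
Set $x_i = t_i$ and $z_j = 0$ for $j \ge 2$.
By Hensel's lemma we can solve for $z_1 \ne 0$, and we obtain a smooth point of $U (L_{\kappa})$.
If $h^i$ is an $e$-th power in $\kappa$, then by Kummer theory $h^i (y^m-1)^j$ is an $e$-th power in $\mbC (y)$ for some $j$.
The orders at $1$ and $\zeta$ give $j + i \equiv j - i \equiv 0 \pmod e$.
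If $m \ge 3$, a third root of $y^m-1$ also gives $j \equiv 0$.
So $e \mid i$ if $m \ge 3$ or $e$ is odd, and (b) holds.

\subsection{Case: $m = d = 4$ and $n = 4,6,7$}

We use system C with $e = 2$, where $\nu = 2$ if $n = 4$ and $\nu = 3$ otherwise.
The multipliers are $1$ if $\nu = 2$, and $1, x_2, x_1$ if $\nu = 3$.
For $n = 4,7$ we multiply both $V$ and $S$ by an affine line with coordinate $z$.
For $n = 6$ we set $z = 0$.
Put
\[
G_0 = \prod_{i < \nu} (1+x_i), \quad G_1 = x_{\nu} (x_{\nu} + u_{\nu}), \quad \theta' = u_{\nu-1} (G_0 + G_1)^2, \quad T = u_{\nu} + z^2.
\]
Since $\nu \le 3$, the function $G_0$ on $S$ comes from a linear polynomial on $V$.
Moreover $u_{\nu-1} G_1 = u_{\nu} (x_{\nu} + u_{\nu})$ on $S$.
Hence $\theta'$ comes from a product of two quadrics, and we may take the special fiber $y^4 = T^2 + c \theta' + \sum a_j z_j^2$.
With $h = y^2 - z_1$ and $h' = y^2 + z_1$, its equation reads
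\begin{equation} \label{eq:quartic}
h h' = T^2 + c \theta' + \sum_{j \ge 2} a_j z_j^2.
\end{equation}
Let $U$ be the open subset $x_1 \cdots x_{\nu} h \ne 0$, and put
\[
\alpha = (x_1,\dots,x_{\nu-1},h), \qquad L = L_{\mbC}.
\]
Setting $x_i = t_i$, $y = z = 0$ and $z_j = 0$ for $j \ge 2$, we get a smooth point of $U (L)$ at which $h/u_{\nu}$ is a unit, and hence a square.
There $\alpha = (t_1,\dots,t_{\nu})$, which proves (b).

For (a), the choice $\kappa = \mbC$ is important.
Let $v$ now be the composite of the $\pi$-adic valuation of $L' (\!(\pi)\!)$ with the valuation of $L'$, and let $\Gamma$ be its value group.
It is henselian with residue field $\mbC$, so an element is a square if and only if its value is in $2 \Gamma$.
Suppose that $\alpha \ne 0$, and write $\xi_i = v (x_i)$.
Then $\xi_1,\dots,\xi_{\nu-1}, v (h)$ are linearly independent in $\Gamma/2\Gamma$.
In particular
\[
v (h) \notin \Pi := 2 \Gamma + \mbZ \xi_1 + \cdots + \mbZ \xi_{\nu-1}.
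\]
The values of the nonzero terms on the right of \eqref{eq:quartic} lie in distinct classes of $\Pi/2\Gamma$.
Thus $v (h h')$ is their minimum.

Recall that $h + h' = 2 y^2$.
If $v (h) < v (h')$, then $v (h) = 2 v (y) \in \Pi$.
If $v (h') < v (h)$, then $v (h) = v (h h') - 2 v (y) \in \Pi$.
Both are impossible, so $v (h) = v (h')$.
The minimum therefore lies in $2 \Gamma$ and is attained by $T^2$, that is, $v (T) = v (h) \notin \Pi$.
This has two consequences.
First, $v (T) \ge v (u_{\nu})$, since otherwise $v (T) = 2 v (z)$.
Second, $\xi_{\nu} \ne 0$, since otherwise $u_{\nu}$ and $z^2$ have different values and $v (T) \in \Pi$.

We have $v (G_0) = v (x^I)$ and $v (G_1) = 2 \xi_{\nu} + v (x^J)$ for some $I, J \subset \{1,\dots,\nu-1\}$.
Equality of these values would force $I = J$ and $\xi_{\nu} = 0$.
So there is no cancellation in $G_0 + G_1$, and
\[
v (\theta'/u_{\nu}^2) = \min \Bigl\{ - \sum_{i < \nu} |\xi_i| - 2 \xi_{\nu}, \ - |v (u_{\nu-1})| + 2 \xi_{\nu} \Bigr\}.
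\]
The inequalities $2 v (u_{\nu}) \le 2 v (h) \le v (c \theta')$ now imply $|\xi_i| \le 2 v (c)$ for all $i \le \nu$.

Call an element bounded if its value is at least $- N v (c)$ for some integer $N$.
We have shown that the $x_i^{\pm 1}$ are bounded, and the same inequalities show that $h^{\pm 1}$ are bounded.
Then $h'$ and every term of \eqref{eq:quartic} are bounded, and hence so are $y$, $z$ and all $z_j$.
Bounded elements lie in $L' [\![\pi]\!]$, which proves (a).

\subsection{Case: $m = e = 2$}

If $d \ge 6$, we use system D, enlarged by $x_{\nu}$ when $n$ is even.
If $d = 4$, we use system C, but we replace $V$ by the quadric $(g_1 = 0)$, of dimension $3 \nu - 4$, and delete the first equation.
This system may be enlarged by one or both of $x_1, x_2$ if $\nu = 2$, and by one or both of $x_3, x_2 x_3$ if $\nu \ge 3$.
In either case all $n \ge 4$ occur, and no multiplier equals $1$.
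Since $u_{\nu}^2 \theta = u_{\nu} G^2$ is a cubic, we may take
\[
U = \Bigl( y^2 = u_{\nu}^2 (1 + c \theta) + \sum_j a_j z_j^2, \ u_{\nu} \ne 0 \Bigr), \qquad \alpha = (x_1,\dots,x_{\nu}).
\]
If $\alpha \ne 0$, then Lemma \ref{lem:norm} (1) gives, for the $\pi$-adic valuation,
\[
v (u_{\nu}^2) = \min \{ v (y^2), v (u_{\nu}^2 \theta), v (a_1 z_1^2), \dots, v (a_r z_r^2) \}.
\]
Thus $v (\theta) \ge 0$, and the $x_i$ are units by Lemma \ref{lem:norm} (2).
Then $y$ and the $z_j$ are integral, which is (a).
For (b), take $x_i = t_i$, $z_j = 0$ and $y = u_{\nu} \sqrt{1 + c \theta}$ over $L_{\mbC}$.
This completes the proof of Proposition \ref{prop:tor}.

\section{Unirulings in positive characteristic} \label{sec:ruled}

A {\it uniruling} of a finitely generated field extension $M/K$ is a finite extension $M \subset E (\lambda)$, where $K \subset E$ and $\lambda$ is transcendental over $E$.
A uniruling of a variety is one of its function field.
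Our goal is the following.

\begin{Prop} \label{prop:ruled}
Under the assumptions of Theorem \ref{mainthm2}, $X$ has a degeneration in characteristic $p$ which has no uniruling of degree prime to $p$.
\end{Prop}

We need two lemmas.
The first is a form of Matsusaka's specialization theorem; compare \cite[IV.1]{Kol2}.

\begin{Lem} \label{lem:ohm}
Let $v$ be a valuation on $M$ whose residue extension $\overline{M}/\overline{K}$ is finitely generated of the same transcendence degree as $M/K$.
If $M/K$ has a uniruling of degree prime to $p$, then so has $\overline{M}/\overline{K}$.
In particular, this property passes to degenerations.
\end{Lem}

\begin{proof}
The degree $[E (\lambda) : M]$ is the sum of the henselian local degrees at the extensions of $v$.
Each local degree is a multiple of the corresponding residue degree, so some extension has residue degree prime to $p$.
By comparison of transcendence degrees, its residue field is transcendental over that of $E$.
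In this situation the ruled residue theorem \cite{Ohm} states that it has the form $E' (\mu)$, with $E'$ algebraic over the residue field of $E$.
\end{proof}

\begin{Lem} \label{lem:sqfree}
Let $E$ be a field of characteristic $p$ and let $x_1,\dots,x_b \in E$ be $p$-independent.
Let $z_I \in E (\lambda)$, for $I \subset \{1,\dots,b\}$, be not all zero, and put $\xi = \sum_I x^I z_I^p$.
Then at every closed point of $\mbP^1_E$ we have
\[
v (\xi) \le p \min_I v (z_I) + 1.
\]
\end{Lem}

\begin{proof}
Let $\mathcal{O}$ be the local ring and $\pi$ a uniformizer.
After scaling we may assume that $\min_I v (z_I) = 0$.
Choose derivations $\partial_i$ of $E$ with $\partial_i x_j = \delta_{ij}$, and extend them by $\partial_i \lambda = 0$.
They preserve $\mathcal{O}$ and $\pi^p \mathcal{O}$.
If $v (\xi) \ge 2$, then $\xi^{p-1} \in \pi^p \mathcal{O}$.
Expand
\[
\xi^{p-1} = \sum_{J \in \{0,\dots,p-1\}^b} x^J \beta_J^p.
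\]
The terms are simultaneous eigenvectors of the operators $x_i \partial_i$, with distinct systems of eigenvalues in $\mbF_p^b$.
Hence every term lies in $\pi^p \mathcal{O}$.
However, the term belonging to the monomial $(x^I)^{p-1}$ is $(x^I z_I^p)^{p-1}$, and one of these is a unit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ruled}]
{\it Step 1: the degeneration.}
Let $k$ be an algebraic closure of $\overline{\mbF}_p (\!(c)\!)$.
Let $R$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$, and lift $c$ to $R$.
We take $e = p$ and restrict system A or B to the hyperplane
\[
x_1 + \cdots + x_{\nu+1} = c.
\]
If $2p < d$, we use A with $\nu \ge 4$, possibly enlarged by $x_3$.
This gives $n = 2 \nu - 1$ and $2 \nu$, hence all $n \ge 7$.
If $2p = d$, we use B with $\nu \ge 5$, possibly enlarged by $x_3$ or by $x_3$ and $x_3 x_4$.
This gives all $n \ge 13$.
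In the latter case we also change the multiplier of $g'_{\nu-1}$ to $x_{\nu}$, which is permitted by \eqref{eq:cong}.

Now $S \subset \mbG_m^{\nu}$ is the hypersurface $x_1 + \cdots + x_{\nu} + u_{\nu}^{-1} = c$.
It is smooth, because the critical values of the left side lie in $\overline{\mbF}_p$.
Its equation is quadratic in $x_{\nu}$, with discriminant of odd order along $x_1 = 0$.
Thus $S$ is integral, and $x_1,\dots,x_{\nu-1}$ is a separating transcendence basis of $k (S)/k$.

Put $a_0 = x_2 x_3$.
The polynomial $a_0 + \sum_{j \ge 1} a_j z_j^p$ is irreducible in $z_1$, because $a_1 = 1$ and $a_0$ is not a $p$-th power.
If $p \nmid m$, Proposition \ref{prop:degen} gives the degeneration
\begin{equation} \label{eq:tame}
y^m = a_0 + z_1^p + \sum_{j \ge 2} a_j z_j^p.
\end{equation}
If $m = pl$, we enlarge $R$ so that $p = \varpi^{l(p-1)}$ for some $\varpi \in R$.
In the family \eqref{eq:model}, with $\tau = p$, we substitute
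\[
y = \varpi^{-1} Y, \qquad z_1 = \varpi^{-l} Y^l - w.
\]
Since $p \ge 3$, the polynomial $\tau z_1$ has coefficients in the maximal ideal of $R$.
The polynomial $y^m - z_1^p$ has coefficients in $R$ and reduces to $w^p + Y^{l(p-1)} w$.
We thus obtain a flat family with the same generic fiber and with special fiber
\begin{equation} \label{eq:wild}
w^p + Y^{l(p-1)} w = a_0 + \sum_{j \ge 2} a_j z_j^p.
\end{equation}
Let $U \to S$ be the scheme \eqref{eq:tame} or \eqref{eq:wild}, according to the case.
The derivative of its equation with respect to $y$ or $w$ is nonzero.
Hence the equation is irreducible in $z_2$, so $U$ is integral, and $k (U)/k (S)$ is separable.

{\it Step 2: unirulings are vertical.}
Let $\overline{S}$ be the closure of $S$ in a smooth projective toric variety whose fan refines the normal fan of the Newton simplex of $S$.
On each proper face, the equation restricts to a sum of at most $\nu$ of $x_1,\dots,x_{\nu+1}$, and these are part of a coordinate system on the torus.
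So $\overline{S}$ meets all orbits transversally and is smooth.
The origin is interior to the simplex.
Therefore
\[
\frac{d \log x_1 \wedge \cdots \wedge d \log x_{\nu}}{x_1 + \cdots + x_{\nu+1} - c}
\]
has no pole along the toric boundary, and its residue is a nonzero regular canonical form on $\overline{S}$.
Consequently $\overline{S}$ has no free rational curve \cite[IV.1]{Kol2}.

Suppose that $k (U) \subset E (\lambda)$ is a uniruling of degree prime to $p$.
It is separable, so $E (\lambda)/k (S)$ is separable.
If $k (S) \not\subset E$, we would get a free rational curve on $\overline{S}$ by \cite[II.3.10]{Kol2}.
Hence $k (S) \subset E$, and we have a uniruling of $k (U)/k (S)$.

For system A, the elements $a_0,\dots,a_r$ are distinct squarefree monomials in $x_1,\dots,x_{\nu-1}$.
For system B we reduce to this situation.
Replace $x_4, x_{\nu}$ by $x_4/c, x_{\nu}/c$, and absorb into the $z_j$ the powers of $c$ which appear in the multipliers.
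The equation of $S$ then reduces to $x_4 + x_{\nu} = 0$ for the $c$-adic valuation of $k$.
This gives a valuation of $k (S)$ with residue field $\overline{\mbF}_p (x_1,\dots,x_{\nu-1})$.
It extends to $k (U)$, with residue field defined by the equation of $U$ with $x_{\nu} = - x_4$.
By Lemma \ref{lem:ohm}, we may pass to these residue fields.
Up to sign, the $a_j$ are now distinct squarefree monomials.

{\it Step 3: there is no vertical uniruling.}
By separability, $x_1,\dots,x_{\nu-1}$ are $p$-independent in $E$, so Lemma \ref{lem:sqfree} applies.
For \eqref{eq:tame} it gives
\[
m \, v (y) \le p \min \{0, v (z_1),\dots,v (z_r)\} + 1
\]
at every closed point of $\mbP^1_E$.
As $m \ge 2$, the function $y$ has no zero, so $y \in E^{\times}$.
The same inequality then shows that no $z_j$ has a pole.

For \eqref{eq:wild}, put $\rho = w/Y^l$, $\rho_0 = 1/Y^l$ and $\rho_j = z_j/Y^l$ for $j \ge 2$.
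Then
\[
\rho = (-\rho)^p + \sum_{j \ne 1} a_j \rho_j^p.
\]
Let $\mu$ be the minimum of $v (\rho)$ and the $v (\rho_j)$ at a closed point.
The lemma gives $\mu \le v (\rho) \le p \mu + 1$, and so $\mu \ge 0$ because $p \ge 3$.
Thus $\rho$ and the $\rho_j$ lie in $E$, and so do $Y$, $w$ and the $z_j$ with $j \ge 2$.

In both cases all coordinates lie in $E$.
This is impossible, since $E (\lambda)$ is finite over the field which they generate.
\end{proof}

\section{Proof of Main Theorems} \label{sec:proof}

\begin{proof}[Proof of \emph{Theorem \ref{mainthmgen}} and \emph{Corollary \ref{maincor}}]
By Lemmas \ref{lem:base} and \ref{lem:sp}, the torsion orders of the covers in Proposition \ref{prop:tor} divide $\Tor (X)$.
Part (2) follows from Proposition \ref{prop:tor} (1).
With $e = 2$, the same statement proves part (1) for $m \ge 3$, except when $m = d = 4$ and $n = 4,6,7$.
These cases are Proposition \ref{prop:tor} (2).
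For $m = 2$ we use Proposition \ref{prop:tor} (3) if $d \ge 6$, and the cover of the quadric if $d = 4$.
The corollary follows from part (2), because $\Tor (X)$ divides the degree of the map.
\end{proof}

\begin{proof}[Proof of \emph{Theorem \ref{mainthm2}}]
A uniruling of $X$ of degree prime to $p$ would pass to every degeneration by Lemma \ref{lem:ohm}.
This contradicts Proposition \ref{prop:ruled}.
\end{proof}

\begin{proof}[Proof of \emph{Theorem \ref{mainthm}}]
For $n \ge 4$ the first assertion follows from Theorem \ref{mainthmgen} (1).
For $n = 3$ we have $d \ge n+1$, and the failure of universal $\CH_0$-triviality is established in the proof of \cite[Theorem 1.1]{Okada}.
Finally, a smooth conic acquires a rational point over an extension of degree at most $2$, so a conic bundle has a uniruling of degree $1$ or $2$.
The last assertion therefore follows from Theorem \ref{mainthm2} with $p = 3$.
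\end{proof}

\end{document}
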